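\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\m}{\mathbf}
\newcommand{\hT}{\widehat{\mathbf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Large and infinite order solitons of the coupled nonlinear Schr\"odinger equation with varying polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large order and infinite order solitons of the coupled nonlinear Schr\"odinger equation when the vector used in the Darboux transformation changes from step to step. The known asymptotic formulas assume a constant vector, which reduces the system to the scalar equation. For Darboux vectors that follow an arbitrary $C^2$ curve, we prove that in the far field the $N$-th order soliton is the scalar soliton times a polarization vector, which is selected by the mass to the right of the observation point. The error is $O(N^{-1/2}\log N)$, and $O(N^{-1}\log N)$ for the modulus, uniformly across the four asymptotic regions and their boundaries. For general Darboux vectors we find the sharp condition under which the intensity has the scalar weak limit. We also construct infinite order solitons with any prescribed smooth polarization profile and describe them in every direction of space-time.
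\end{abstract}

\maketitle

\section{Introduction}

The coupled nonlinear Schr\"odinger (CNLS) equation of Manakov \cite{Man} models light with two polarizations and condensates with two components. Polarization is what separates it from the scalar nonlinear Schr\"odinger (NLS) equation. Solitons exchange polarization when they collide \cite{Tsu}, and condensates carry polarization waves that nearly decouple from the density \cite{CKP}. It is natural to ask how polarization is distributed in a soliton of very high order.

For the scalar equation, solutions of high order are well understood. Bilman, Ling and Miller \cite{BLM} obtained the rogue wave of infinite order as a near field limit, and Bilman and Buckingham \cite{BB} obtained it from multiple-pole solitons. Its properties are developed in \cite{BM24,BLaM}. The near field limit is now known to persist for arbitrary seed solutions \cite{BM22} and for random eigenvalues \cite{GMM}. In the far field, Bilman, Buckingham and Wang \cite{BBW} found an oscillatory, a non-oscillatory, an algebraic decay and an exponential decay region; see also \cite{BM21}. These far field results repeat one and the same Darboux transformation, so that the jump matrix of the Riemann--Hilbert problem can be diagonalized.

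Ling and Zhang \cite{LZ} carried this analysis over to the CNLS equation. Their $N$-th order soliton has two free parameters $\epsilon_j^{[1]},\epsilon_j^{[2]}$ at each step, and their asymptotic theorems assume that all of them vanish. The solution is then a scalar soliton times a constant vector. In \cite[Appendix B]{LZ} they examine nonzero parameters for $N=2$ and leave the large order problem open. To our knowledge, no far field asymptotics with varying Darboux vectors have been obtained since, even for the scalar equation.

We treat this problem here. The jump matrix is now a product of $N$ non-commuting factors, and we do not apply steepest descent to it. We show that the vector and scalar Darboux matrices are linked by a matrix polynomial that is bounded independently of $N$, $x$ and $t$, and we estimate this polynomial by function theory in the unit disk.

\begin{remark}
A dagger denotes the Hermitian conjugate, $|\cdot|$ the Euclidean norm and $\|\cdot\|$ the operator norm. The basis of $\mathbb C^3$ is $\m e_0,\m e_1,\m e_2$, and
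\[
\m e=(1,1,0)^{\rm T},\qquad \sigma_3=\diag(1,-1,-1),\qquad \widehat\sigma_3=\diag(1,-1).
\]
The superscripts $12$ and $22$ denote blocks with respect to $\mathbb C\oplus\mathbb C^2$. A hat marks the scalar ($2\times2$) version of an object.
\end{remark}

\subsection{Review of the CNLS equation}

The focusing CNLS equation
\begin{equation}\label{cnls}
\ii\m q_t+\tfrac12\m q_{xx}+|\m q|^2\m q=0,\qquad \m q=(q_1,q_2),
\end{equation}
has the Lax pair
\begin{equation}\label{lax}
\Phi_x=\ii(\m Q-\lambda\sigma_3)\Phi,\qquad
\Phi_t=\big[\ii\lambda(\m Q-\lambda\sigma_3)+\tfrac12(\m Q_x+\ii\m Q^2)\sigma_3\big]\Phi,\qquad
\m Q=\begin{bmatrix}0&\m q\\ \m q^\dagger&0\end{bmatrix}.
\end{equation}
By Galilean and scaling invariance we may place the eigenvalue at $\ii b$ with $0<b\le1$. Put
\[
z=\frac{\lambda-\ii b}{\lambda+\ii b},\qquad \theta=\lambda x+\lambda^2t .
\]
Choose unit \emph{Darboux vectors} $\m c_1,\dots,\m c_N\in\mathbb C^3$ with $\m c_j^\dagger\m c_{j+1}\ne0$. Starting from $\m T_0=\mathbb I$, define
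\begin{equation}\label{darboux}
\Phi_j=\m T_j(\lambda;x,t)\ee^{-\ii\theta\sigma_3}\m T_j(\lambda;0,0)^{-1},\qquad
\m T_j=\big(\mathbb I+(z-1)\m P_j\big)\m T_{j-1},
\end{equation}
where $\m P_j(x,t)$ is the orthogonal projection onto $\Phi_{j-1}(\ii b;x,t)\m c_j$. This is the standard iteration \cite{TU,BM19,LZ}. The matrix $\Phi_j$ is entire in $\lambda$ and solves \eqref{lax} with the potential
\[
\m q_j=-4\ii b\,(\m P_1+\dots+\m P_j)^{12},
\]
and $\m q_N$ is the $N$-th order soliton. The parameters $\epsilon_j^{[i]}$ of \cite{LZ} are affine coordinates of $\m c_{j+1}$. Up to a constant unitary change of polarization, the case solved there is $\m c_j\equiv\m e/\sqrt2$. In that case $\m q_N=(\psi_N,0)$, where the \emph{scalar soliton} $\psi_N$ comes from the $2\times2$ version of \eqref{darboux} with all vectors equal to $(1,1)^{\rm T}/\sqrt2$.

We encode the Darboux vectors by the classical Schur algorithm for Blaschke--Potapov products \cite{Pot}. For a unit vector $\m a$ let $\m B_{\m a}=\mathbb I+(z-1)\m a\m a^\dagger$. For a vector function $\m f$ analytic at $z=0$ with $\m f(0)\neq0$, set
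\[
\m f^{(1)}=\m f,\qquad \m a_j=\frac{\m f^{(j)}(0)}{|\m f^{(j)}(0)|},\qquad \m f^{(j+1)}=z^{-1}\m B_{\m a_j}\m f^{(j)} .
\]
We call $\m a_j$ the \emph{Schur vectors} of $\m f$. Since $\m a_j^\dagger\m f^{(j+1)}=\m a_j^\dagger\m f^{(j)}$, the algorithm never stops, and
\begin{equation}\label{overlap}
\m a_j^\dagger\m a_{j+1}=|\m f^{(j)}(0)|/|\m f^{(j+1)}(0)|>0 .
\end{equation}
Conversely, running it backwards shows that unit vectors with $\m a_j^\dagger\m a_{j+1}>0$ are the Schur vectors of
\[
\m V[\m a_1,\dots,\m a_N]=(z\m B_{\m a_1}^{-1})\cdots(z\m B_{\m a_{N-1}}^{-1})\,\m a_N,
\]
which is a polynomial of unit length on $|z|=1$.

A \emph{generating vector} of $\m q_N$ is a polynomial $\m v=(v_0,v_1,v_2)^{\rm T}$ whose first $N$ Schur vectors are the $\m c_j$ up to phases, and which satisfies $|\m v|^2=2$ on $|z|=1$ and $v_0(0)v_1(0)\ne0$. We put
\begin{equation}\label{pdef}
\m u=(v_1,v_2)^{\rm T},\qquad \m p_1,\m p_2,\ldots=\text{the Schur vectors of }\m u,\qquad D=-\log|v_0(0)v_1(0)| .
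\end{equation}
The \emph{polarization vectors} $\m p_j\in\mathbb C^2$ are independent of $x$ and $t$, and they are obtained from the data by finitely many algebraic steps.

Suppose that $\m c_1=\m e/\sqrt2$, as in \cite{LZ}, while $\m c_2,\dots,\m c_N$ are arbitrary. We call this the \emph{normalized case}. We then choose the phases so that $\m c_j^\dagger\m c_{j+1}>0$ and take $\m v=\sqrt2\,\m V[\m c_1,\dots,\m c_N]$. With $\gamma_j=-\log|\m c_j^\dagger\m c_{j+1}|^2$ this gives
\begin{equation}\label{DS}
\m v(0)=\ee^{-D/2}\m e,\qquad D=\sum_{j<N}\gamma_j,\qquad\text{and we set}\quad S=\sum_{j<N}(N-j)\gamma_j .
\end{equation}
For small steps, $\gamma_j\approx|\m c_{j+1}-\m c_j|^2$.

A family of solitons indexed by $N$ is \emph{adiabatic} if its generating vectors satisfy, for some constant $K$ and all large $N$,
\begin{equation}\label{adiab}
|\m v(0)-\m e|\le\frac KN,\qquad |\m v(\ee^{\ii\xi})-\m e|\le\frac K{1+N|\xi|}\quad(|\xi|\le\pi).
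\end{equation}
The following lemma shows that this is not a smallness condition on the Darboux vectors.

\begin{lemma}\label{lem:ad}
{\rm(a)} Let $\m c:[0,1]\to\mathbb C^3$ be any $C^2$ curve of unit vectors with $\m c(0)=\m e/\sqrt2$. Then the solitons with Darboux vectors $\m c((j-1)/N)$ form an adiabatic family.

{\rm(b)} Let $\m p:[0,1]\to\mathbb C^2$ be any $C^2$ curve of unit vectors with $\m p(0)=(1,0)^{\rm T}$, its phase being fixed by $\m p^\dagger\m p'=0$. Then there is an adiabatic family with $\m p_j=\m p(j/N)+O(1/N)$.
\end{lemma}

This paper makes three contributions. (i) It gives pointwise far field formulas, including phase and polarization, for solitons that do not reduce to the scalar equation. (ii) It determines how much the Darboux vectors may vary before the scalar intensity pattern is lost. (iii) It constructs infinite order solitons that depend on an arbitrary curve, and recovers that curve from their large time behavior.

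\subsection{The main results}

Fix a compact set $\mathcal K\subset\mathbb R^2\setminus\{(0,0)\}$. Constants denoted by $C$ depend only on $\mathcal K$ and, for adiabatic families, on $K$. The \emph{mass index} of a point $(x,t)$ is
\[
k=\lfloor\mu\rfloor\in\{0,\dots,N-1\},\qquad \mu=\frac1{4b}\int_x^\infty|\psi_N(y,t)|^2\dd y .
\]
It depends only on the scalar soliton. In Theorems \ref{th:main}--\ref{th:pol} we take $b=1$.

\begin{theorem}[Uniform far field asymptotics]\label{th:main}
Let $(x/N,t/N)\in\mathcal K$.

{\rm(a)} For an adiabatic family and large $N$,
\[
\big||\m q_N|-|\psi_N|\big|\le C\frac{\log N}N,\qquad
\big|\m q_N-\psi_N\,\m p_{k+1}^\dagger\big|\le C\Big(\frac1N+\frac{|\psi_N|}{N^{1/2}}\Big)\log N .
\]

{\rm(b)} In the normalized case with $D\le1$, for all $N\ge2$ and with no regularity assumption on the $\m c_j$,
\[
\big||\m q_N|-|\psi_N|\big|\le C\sqrt D,\qquad
\big|\m q_N-\psi_N\,\m p_{k+1}^\dagger\big|\le C\sqrt D\,\big(1+N^{1/4}|\psi_N|\big).
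\]
In both cases $|\psi_N|\le C$.
\end{theorem}

The set $\mathcal K$ may contain the boundary curves between the regions and the points where they meet.

To obtain formulas region by region, fix $(X,T)=(x/N,t/N)$ inside one of the four regions. We use the following scalar facts. The first two are in \cite[Theorems 2--4]{BBW} for even $N$ and in \cite[Theorems 1--3]{LZ} for all $N$.
\begin{itemize}
\item In the oscillatory and non-oscillatory regions, $\psi_N=\psi_N^{\rm as}+O(N^{-1/2})$. Here $\psi_N^{\rm as}$ is an explicit genus one theta quotient and an explicit modulated plane wave, respectively.
\item In the algebraic decay region, $\psi_N=\psi_N^{\rm as}+O(N^{-1})$, where $\psi_N^{\rm as}$ is an explicit sum of two waves of size $N^{-1/2}$.
\item In the exponential decay region, the sign chart of the phase \cite[\S3]{BB}, \cite[\S3.4]{LZ} gives a constant $d>0$ and a simple closed curve $\Gamma$ around $\ii$ in the upper half plane with
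\begin{equation}\label{loop}
|\ee^{\pm2\ii\theta}z^{-N}|\le\ee^{-dN}\quad\text{on }\Gamma,\qquad \pm X>0.
\end{equation}
\end{itemize}

\begin{theorem}[The four regions]\label{th:regions}
For an adiabatic family, as $N\to\infty$,
\[
\m q_N(NX,NT)=\begin{cases}
\psi_N^{\rm as}\,\m p_{k+1}^\dagger+O(N^{-1/2}\log N)&\text{in the oscillatory and non-oscillatory regions},\\
\psi_N^{\rm as}\,\m p_{k+1}^\dagger+O(N^{-1}\log N)&\text{in the algebraic decay region},\\
O(\ee^{-dN})&\text{in the exponential decay region}.
\end{cases}
\]
\end{theorem}

Thus the constant polarization in \cite{LZ} is replaced by one that runs through $\m p_1,\dots,\m p_N$ as $x$ crosses the wave from right to left.

The next two theorems allow arbitrary Darboux vectors. Put
\[
W(x,t)=\int_x^\infty(y-x)|\m q_N(y,t)|^2\dd y,
\]
so that $W_{xx}=|\m q_N|^2$, and define $\widehat W$ from $\psi_N$ in the same way.

\begin{theorem}[Sharp condition for the intensity]\label{th:int}
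In the normalized case, for every $N$,
\begin{equation}\label{twoside}
S\le\sup_{(x,t)\in\mathbb R^2}|W-\widehat W|\le S+N\log2 .
\end{equation}
If $S=o(N^2)$, then for every $\varphi\in C_c^2(\mathbb R)$, uniformly in $t\in\mathbb R$,
\begin{equation}\label{weak}
\int\varphi(X)\big(|\m q_N(NX,t)|^2-|\psi_N(NX,t)|^2\big)\dd X\longrightarrow0 .
\end{equation}
Conversely, if the $\gamma_j$ are uniformly bounded and \eqref{weak} holds at $t=0$, then $S=o(N^2)$.
\end{theorem}

\begin{theorem}[Distribution of the polarization]\label{th:pol}
In the normalized case, for $(x/N,t/N)\in\mathcal K$,
\[
\Big\|\frac14\int_x^\infty\m q_N^\dagger\m q_N\dd y-\sum_{j\le k}\m p_j\m p_j^\dagger\Big\|\le CN^{1/2}(N+S)^{1/4}.
\]
\end{theorem}

The total mass is $4N$, so the relative error in Theorem \ref{th:pol} tends to zero under the same condition $S=o(N^2)$.

Two examples show that what matters is how often the Darboux vectors change. First let $\m c_j\parallel(1,1,0)^{\rm T}$ for $j\le n$ and $\m c_j\parallel(1,1,\epsilon)^{\rm T}$ for $j>n$, with $\epsilon$ of any fixed size. Then $S=O(N)$ and $\m v\parallel(1,1,\epsilon z^n)^{\rm T}$. The intensity has the scalar weak limit, and the polarization switches from $(1,0)^{\rm T}$ to the direction $(1,\epsilon)^{\rm T}$ across the curve $\mu=n$. If instead the two vectors alternate, then $S=\binom N2\log(1+|\epsilon|^2/2)$, and \eqref{weak} fails for every $\epsilon\neq0$, however small.

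For the infinite order limit we take $b=1/N$ and write $(\chi,\tau)$ for $(x,t)$. Then $\psi_N$ converges to the rogue wave of infinite order $\Psi$, normalized to have mass $4$. The convergence is locally uniform, and it holds in $L^2(\mathbb R)$ for each $\tau$ \cite[Theorem 1.5 and Proposition 1.6]{BLaM}. Moreover, by \cite[Theorem 5]{BLM} rescaled to this mass,
\begin{equation}\label{scalartau}
\lim_{\tau\to+\infty}\tau^{2/3}|\Psi(w\tau^{2/3},\tau)|^2=1-w^2/9,\qquad|w|<3.
\end{equation}

\begin{theorem}[Infinite order solitons]\label{th:inf}
Every adiabatic family with $b=1/N$ has a subsequence along which $\m q_N$ converges in $C^\infty_{\rm loc}$ to a solution $\m q_\infty$ of \eqref{cnls}, and $\max_{j\le N}|\m p_j-\m p(j/N)|\to0$ for a continuous curve $\m p$. Every curve in Lemma \ref{lem:ad}{\rm(b)} occurs in this way. Put
\[
M=|\chi|^{1/2}+|\tau|^{1/3},\qquad s=\frac14\int_\chi^\infty|\Psi(y,\tau)|^2\dd y .
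\]
Then every such limit satisfies, for all $(\chi,\tau)$ with $M\ge2$,
\begin{equation}\label{infest}
\big||\m q_\infty|-|\Psi|\big|\le C\frac{\log M}{M^2},\qquad
\big|\m q_\infty-\Psi\,\m p(s)^\dagger\big|\le C\Big(\frac1{M^2}+\frac{|\Psi|}{M^{1/2}}\Big)\log M .
\end{equation}
In particular, for $|w|<3$,
\begin{equation}\label{profile}
\lim_{\tau\to+\infty}\tau^{2/3}(\m q_\infty^\dagger\m q_\infty)(w\tau^{2/3},\tau)=\Big(1-\frac{w^2}9\Big)\m p(s_w)\m p(s_w)^\dagger,\qquad s_w=\frac12-\frac w4+\frac{w^3}{108}.
\end{equation}
\end{theorem}

In the large $\chi$ regime of \cite[Theorem 5]{LZ}, $\Psi$ has size $\chi^{-3/4}$ and the error in \eqref{infest} is $O(\chi^{-1}\log\chi)$. In the large $\tau$ regime of \cite[Theorem 6]{LZ}, $\Psi$ has size $\tau^{-1/3}$ and the error is $O(\tau^{-1/2}\log\tau)$. Since $s_w$ runs over $(0,1)$, formula \eqref{profile} recovers the whole curve $\m p\m p^\dagger$ from the solution. If this curve is not constant, $\m q_\infty$ is not a scalar solution times a constant vector.

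\begin{remark}
We do not claim that the logarithms are necessary. When the Darboux vectors have jumps of fixed size, we prove only weak asymptotics (Theorems \ref{th:int} and \ref{th:pol}) and, if $D\le1$, the bounds of Theorem \ref{th:main}{\rm(b)}.
\end{remark}

\subsection{Outline of this work}

Section \ref{sec:comp} constructs the comparison matrix. Section \ref{sec:large} proves Theorems \ref{th:main}--\ref{th:pol}, and Section \ref{sec:inf} proves Theorem \ref{th:inf}. Appendix \ref{app:A} contains the algebra of the Darboux transformation, and Appendix \ref{app:B} an estimate for the scalar Darboux matrix. Theorems \ref{th:main}, \ref{th:int} and \ref{th:pol} use none of the scalar asymptotics quoted above.

\section{Comparison matrix of high order solitons}\label{sec:comp}

We keep $b\in(0,1]$ general and put $M=Nb$. All constants are independent of $b$, which will allow us to treat large and infinite order together.

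Write $\m T=\m T_N$. It is unitary on $|z|=1$, that is for real $\lambda$, and $\det\m T=z^N$. Both $\m T$ and $z^N\m T^{-1}$ are polynomials in $z$ of degree at most $N$, and both are contractions in $|z|\le1$. Hence
\begin{equation}\label{growth}
\|\m T^{\pm1}\|\le\exp\big(N\big|\log|z|\big|\big)\le\ee^{CM},\qquad|\lambda|\ge2 .
\end{equation}
At $\lambda=\infty$, with $\m Q$ built from $\m q_N$,
\begin{equation}\label{expand}
\m T=\mathbb I-\frac{2\ii b}\lambda\sum_{j\le N}\m P_j+O(\lambda^{-2}),\qquad
\m T\sigma_3\m T^{-1}=\sigma_3-\frac{\m Q}\lambda+O(\lambda^{-2}).
\end{equation}

For $g$ analytic at $z=0$, let $\mathsf L(g)$ be the $N\times N$ lower triangular Toeplitz matrix of multiplication by $g$ modulo $z^N$. Put
\[
\phi=\begin{bmatrix}1\\ \ee^{2\ii\theta}\m u/v_0\end{bmatrix},\qquad
\m E=\mathsf L(\ee^{2\ii\theta}),\qquad
\m G=\sum_{l=1,2}\mathsf L(v_l/v_0)^\dagger\,\mathsf L(v_l/v_0).
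\]
The following facts are of a standard kind, and we prove them in Appendix \ref{app:A}.

\begin{lemma}\label{lem:alg}
{\rm(a)} $\m P_j$ projects onto the $j$-th Schur vector of $\phi$. Hence $\m T\phi=O(z^N)$.

{\rm(b)} If a matrix or row $\m F$ is analytic at $z=0$ and $\m F\phi=O(z^N)$, then $\m F\m T^{-1}$ is analytic at $z=0$.

{\rm(c)} $\int_x^\infty\m q_N^\dagger\m q_N\dd y=4b\sum_{j\le N}\m P_j^{22}$, and $\m P_j^{22}\to\m p_j\m p_j^\dagger$ as $x\to-\infty$.

{\rm(d)} $W=\sum_{j\le N}\log|\phi^{(j)}(0)|^2=\log\det(\mathbb I+\m E^\dagger\m G\m E)$.

\noindent The same statements hold for the scalar soliton, with $\widehat\phi=(1,\ee^{2\ii\theta})^{\rm T}$ and $\m G=\mathbb I$.
\end{lemma}

Part (a) has a useful integral form. Let $\Gamma$ be a positively oriented simple closed curve around $\ii b$ in the closed upper half plane, with no zero of $v_0$ on or inside it. The function $z^{-N}\m T\m e_0$ is analytic for $\lambda\ne\ii b$ and equals $\m e_0$ at infinity, while $z^{-N}\m T\phi$ is analytic inside $\Gamma$. For $\lambda$ outside $\Gamma$, Cauchy's formula therefore gives
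\begin{equation}\label{cauchy}
z^{-N}\m T\m e_0=\m e_0+\frac1{2\pi\ii}\oint_\Gamma\Big(\ee^{2\ii\theta}z^{-N}\,\m T\begin{bmatrix}0\\ \m u/v_0\end{bmatrix}\Big)(\lambda')\,\frac{\dd\lambda'}{\lambda'-\lambda}.
\end{equation}

Near $\lambda=\infty$ we use the coordinate $\zeta$ given by
\[
z=\ee^{\ii b\zeta},\qquad \lambda=-b\cot(b\zeta/2).
\]
Thus $1/\lambda=-\zeta/2+O(\zeta^3)$, and $|\lambda|\ge1/|\zeta|$ for $|\zeta|\le1$. The condition $|z|<1$ becomes $\Im\zeta>0$. We shall measure $\m T$ and $\hT$ against the block diagonal models
\[
\m T_\circ=z^{N-k}\oplus\big(\m B_{\m p_k}\cdots\m B_{\m p_1}\big),\qquad \hT_\circ=\diag(z^{N-k},z^k),
\]
and we put $\m Z=\m T\m T_\circ^{-1}$ and $\widehat{\m Z}=\hT\hT_\circ^{-1}$. The next lemma, proved in Appendix \ref{app:B}, contains all that the comparison needs from the scalar soliton.

\begin{lemma}\label{lem:scalar}
There is $\rho_0\in(0,1]$, depending only on $\mathcal K$, such that for $(x/M,t/M)\in\mathcal K$ and $|\zeta|\le\rho_0$,
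\[
\|\hT\widehat\sigma_3\hT^{-1}\|\le C,\qquad \|\widehat{\m Z}^{\pm1}\|\le C\ee^{CM|\zeta|^2}.
\]
\end{lemma}

Now define the \emph{comparison matrices}
\[
\m R=\m T\m J(\hT\oplus1)^{-1},\qquad \m R_\circ=\m T_\circ\m J(\hT_\circ\oplus1)^{-1},\qquad
\m J=\begin{bmatrix}v_0&0&0\\0&v_1&0\\0&v_2&1\end{bmatrix}.
\]
Since $\m J$ commutes with $\sigma_3$, we have the two exact identities
\begin{equation}\label{ident}
\m T\sigma_3\m T^{-1}=\m R\big(\hT\widehat\sigma_3\hT^{-1}\oplus(-1)\big)\m R^{-1},\qquad
\m Z=\m R\,(\widehat{\m Z}\oplus1)\,\m R_\circ^{-1}.
\end{equation}
The comparison matrices turn out to be close to constant unitary matrices. To quantify this, put
\[
\ell=-\log|v_0v_1|,\qquad
\omega(\rho)=\frac D{b\rho}+\int_{-\pi/b}^{\pi/b}\frac{|\m v(\ee^{\ii b\xi})-\m e|}{\rho+|\xi|}\dd\xi\qquad(0<\rho\le1).
\]
In $|z|\le1$ we have $|v_0v_1|\le|\m v|^2/2\le1$, so $\ell\ge0$ there.

\begin{prop}\label{prop:R}
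The matrix $\m R$ is a polynomial in $z$, with $\|\m R\|\le\sqrt3$ and $\|\m R^{-1}\|\le3\ee^{\ell}$ in $|z|\le1$. There is a unitary matrix $\m U$, independent of $z$, such that
\begin{equation}\label{RU}
\big\|\m R|_{z=0}-\m U\big\|\le\sqrt{2D},\qquad
\|\m R-\m U\|\le C\omega(\rho)\frac\rho{\Im\zeta}\quad\text{for }|\zeta|<\rho,\ \Im\zeta>0 .
\end{equation}
The same holds for $\m R_\circ$, with a unitary matrix $\m U_\circ$.
\end{prop}

\begin{proof}
The $3\times2$ matrix formed by the first two columns of $\m T\m J$ maps $\widehat\phi$ to $v_0\m T\phi=O(z^N)$. By the scalar version of Lemma \ref{lem:alg}(b), the Laurent polynomial $\m R$ has no pole at $z=0$. For $\m R_\circ$ the same follows from
\begin{equation}\label{columns}
\m R_\circ\m e_0=v_0\m e_0,\qquad \m R_\circ\m e_1=\begin{bmatrix}0\\ \m u^{(k+1)}\end{bmatrix}.
\end{equation}
The rest of the argument applies to both matrices.

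On $|z|=1$ the matrix $\m R$ differs from $\m J$ by unitary factors, so $\tr\m R^\dagger\m R=|\m v|^2+1=3$ there. Also $\det\m R=v_0v_1$. The maximum principle and $\|\m R^{-1}\|\le\|\m R\|^2/|\det\m R|$ give the first two bounds.

Let $\m R|_{z=0}=\m U\m A$ be the polar decomposition. Then $\det\m A=\ee^{-D}$, so $\tr\m A\ge3\ee^{-D/3}$ by the inequality of arithmetic and geometric means. For $\mathcal E=\m U^\dagger\m R-\mathbb I$, the mean value property gives
\begin{equation}\label{H2}
\frac1{2\pi}\oint_{|z|=1}\tr\mathcal E^\dagger\mathcal E\,|\mathrm dz|=6-2\tr\m A\le2D .
\end{equation}
This implies the first estimate in \eqref{RU}.

On $|z|=1$ we have $\mathcal E+\mathcal E^\dagger=(\m R^\dagger\m R-\mathbb I)-\mathcal E^\dagger\mathcal E$ and
\[
\|\m R^\dagger\m R-\mathbb I\|=\|\m J^\dagger\m J-\mathbb I\|\le3|\m v-\m e| .
\]
Since $\mathcal E$ is Hermitian at $z=0$, the Schwarz integral formula recovers it from $\mathcal E+\mathcal E^\dagger$, and
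\[
\|\mathcal E(\ee^{\ii b\zeta})\|\le\frac b{2\pi}\int_{-\pi/b}^{\pi/b}\frac{\big(3|\m v-\m e|+\|\mathcal E\|^2\big)(\ee^{\ii b\xi})}{|\ee^{\ii b\xi}-\ee^{\ii b\zeta}|}\dd\xi .
\]
The denominator is at least $b|\xi-\zeta|/C$. Treating $|\xi|\le2\rho$ and $|\xi|>2\rho$ separately, we find $|\xi-\zeta|\ge(\rho+|\xi|)\Im\zeta/(3\rho)$. Together with \eqref{H2}, this proves the second estimate in \eqref{RU}.
\end{proof}

The bound \eqref{RU} degenerates at $\zeta=0$, which is where the potential is recovered, and $\m R$ need not be invertible. Subharmonicity overcomes both difficulties.

Extend $\ell$ from $\Im\zeta>0$ to $\Im\zeta<0$ by even reflection. By Jensen's inequality, the mean of $\ell$ on each circle $|z|=r<1$ is at most $D$. Integrating along horizontal lines, we see that the area mean of $\ell$ over $|\zeta|<\rho$ is at most $4D/(b\rho)$. The area mean of $\log(\rho/|\Im\zeta|)$ is an absolute constant. Now let $\m F$ be an analytic matrix function and $\alpha>0$. The sub-mean inequality for $\log^+(\|\m F\|/\alpha)$ on disks of radius $\rho/2$ gives
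\begin{equation}\label{submean}
\|\m F\|\le\alpha\frac{\rho\,\ee^\ell}{|\Im\zeta|}\ \text{ a.e.\ in }|\zeta|<\rho
\quad\Longrightarrow\quad
\|\m F\|\le C\alpha\,\ee^{CD/(b\rho)}\ \text{ in }|\zeta|\le\rho/2 .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $(\m R_1,\m U_1)$ be either $(\m R,\m U)$ or $(\m R_\circ,\m U_\circ)$. Let $\m F_0$ and $\m F=\m R\m F_0\m R_1^{-1}$ be analytic in $|\zeta|<\rho$ and unitary for real $\zeta$, and suppose that $\|\m F_0^{\pm1}\|\le C$. Then
\[
\|\m F-\m U\m F_0\m U_1^\dagger\|\le C\omega(\rho)\,\ee^{CD/(b\rho)},\qquad|\zeta|\le\rho/2 .
\]
\end{lemma}

\begin{proof}
The difference $\Delta=\m F-\m U\m F_0\m U_1^\dagger$ can be written as
\[
\Delta=\big[(\m R-\m U)\m F_0-\m U\m F_0\m U_1^\dagger(\m R_1-\m U_1)\big]\m R_1^{-1}.
\]
By Proposition \ref{prop:R}, $\|\Delta\|\le C\omega(\rho)\rho\,\ee^\ell/\Im\zeta$ for $\Im\zeta>0$. Unitarity on the real axis gives
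\[
\Delta(\bar\zeta)^\dagger=\big(\m R_1\m F_0^{-1}\m R^{-1}-\m U_1\m F_0^{-1}\m U^\dagger\big)(\zeta),
\]
which is estimated in the same way. The bound therefore holds in both half disks, and \eqref{submean} applies.
\end{proof}

\section{Asymptotic behavior of the large order solitons}\label{sec:large}

\subsection{The uniform pointwise formula}

\begin{prop}\label{prop:main}
Let $M=Nb\ge2$ and $(x/M,t/M)\in\mathcal K$. Put
\[
\delta_0=\omega(\rho_0)\ee^{CD/b},\qquad \delta_1=\min\{1,\omega(\rho_0M^{-1/2})\}+\sqrt D+|v_0(0)-1| .
\]
Then $|\psi_N|\le C$ and
\[
\big||\m q_N|-|\psi_N|\big|\le C\delta_0,\qquad |\m q_N-\psi_N\m p_{k+1}^\dagger|\le C(\delta_0+\delta_1|\psi_N|).
\]
\end{prop}

\begin{proof}
By \eqref{expand}, the derivative of $\m T\sigma_3\m T^{-1}$ at $\zeta=0$ is $\m Q/2$. The scalar version of this fact, Lemma \ref{lem:scalar} and Cauchy's estimate give $|\psi_N|\le C$.

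Apply Lemma \ref{lem:transfer} with $\rho=\rho_0$ to the first identity in \eqref{ident}. Its middle factor is an involution, and it is bounded by Lemma \ref{lem:scalar}. Cauchy's estimate for the derivative at $\zeta=0$ yields
\begin{equation}\label{QQ}
\big\|\m Q-\m U\big(\psi_N\m e_0\m e_1^\dagger+\bar\psi_N\m e_1\m e_0^\dagger\big)\m U^\dagger\big\|\le C\delta_0 .
\end{equation}
The two matrices being compared have norms $|\m q_N|$ and $|\psi_N|$, so the estimate for the modulus follows.

It remains to identify $\m U$. Apply Lemma \ref{lem:transfer} with $\rho=\rho_0M^{-1/2}$ to the second identity in \eqref{ident}. On this smaller disk $\widehat{\m Z}^{\pm1}$ is bounded, again by Lemma \ref{lem:scalar}. At $\zeta=0$ both $\m Z$ and $\widehat{\m Z}$ equal the identity. Since $D/(b\rho)\le\omega(\rho)$, we get $\|\m U-\m U_\circ\|\le C\omega(\rho)\ee^{C\omega(\rho)}$. The left side is at most $2$, so
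\[
\|\m U-\m U_\circ\|\le C\min\{1,\omega(\rho)\}.
\]
By \eqref{RU} and \eqref{columns}, $\m U_\circ\m e_0$ is within $\sqrt{2D}$ of $v_0(0)\m e_0$. The unit vector $\m U_\circ\m e_1$ is within $\sqrt{2D}$ of a positive multiple of $(0,\m p_{k+1})$, hence within $2\sqrt{2D}$ of $(0,\m p_{k+1})$. Thus
\[
\m U\m e_0=\m e_0+O(\delta_1),\qquad \m U\m e_1=\begin{bmatrix}0\\ \m p_{k+1}\end{bmatrix}+O(\delta_1).
\]
Inserting this into the $12$ block of \eqref{QQ} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For an adiabatic family, \eqref{adiab} gives $D\le C/N$, so $D/b\le C/M$. It also gives
\[
\omega(\rho)\le\frac C{M\rho}+2K\int_0^\infty\frac{\mathrm d\xi}{(1+M\xi)(\rho+\xi)}\le C\frac{\log(2+M\rho)}{M\rho}.
\]
Therefore, uniformly in $b$,
\begin{equation}\label{deltas}
\delta_0\le CM^{-1}\log M,\qquad \delta_1\le CM^{-1/2}\log M .
\end{equation}
Part (a) is the case $b=1$.

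In part (b), \eqref{DS} shows that the mean of $|\m v-\m e|^2$ on $|z|=1$ is $4-4\ee^{-D/2}\le2D$. The Cauchy--Schwarz inequality gives $\omega(\rho)\le D/\rho+C\sqrt{D/\rho}$. Hence $\delta_0\le C\sqrt D$ and $\delta_1\le CN^{1/4}\sqrt D$.
\end{proof}

\subsection{The four regions}

\begin{proof}[Proof of Theorem \ref{th:regions}]
The first two formulas follow by inserting the scalar asymptotics into Theorem \ref{th:main}(a).

Consider the exponential decay region. By \eqref{adiab}, $\m v\to\m e$ in $L^2$ on the unit circle, hence locally uniformly in $|z|<1$. For large $N$ we thus have $|v_0|,|v_1|\ge1/2$ on and inside the curve $\Gamma$ of \eqref{loop}.

Let $X>0$. The coefficient of $1/\lambda$ in the last two components of the left side of \eqref{cauchy} is $-\m q_N^\dagger/2$. The numerator of the integrand is $O(\ee^{-dN})$, so $\m q_N=O(\ee^{-dN})$.

Let $X<0$. The row $(1,-\ee^{-2\ii\theta}v_0/v_1,0)$ annihilates $\phi$. By Lemma \ref{lem:alg}(b), its product with $\m T^{-1}$ is analytic inside $\Gamma$. Hence
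\[
\oint_\Gamma\m e_0^\dagger\m T^{-1}\dd\lambda=\oint_\Gamma\ee^{-2\ii\theta}z^{-N}\frac{v_0}{v_1}\,\m e_1^\dagger(z^N\m T^{-1})\dd\lambda=O(\ee^{-dN}).
\]
The only pole of $\m T^{-1}$ is $\lambda=\ii$, so by \eqref{expand} the last two components of the left side form the row $\pi\ii\,\m q_N$.
\end{proof}

\subsection{The intensity for arbitrary Darboux vectors}

\begin{proof}[Proof of Theorem \ref{th:int}]
For square matrices $\m A$ and $\m B$,
\[
\det\big(\mathbb I+(\m A\m B)^\dagger\m A\m B\big)\le\det(\mathbb I+\m A^\dagger\m A)\det(\mathbb I+\m B^\dagger\m B).
\]
Indeed, $\det(\mathbb I+\m A^\dagger\m A)$ is the sum of the squared Hilbert--Schmidt norms of the exterior powers of $\m A$, and these norms are submultiplicative. We also have $\det\m G\ge|v_1(0)/v_0(0)|^{2N}=1$. Apply the inequality to the pairs $(\m G^{1/2},\m E)$ and $(\m G^{-1/2},\m G^{1/2}\m E)$. By Lemma \ref{lem:alg}(d),
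\[
-\log\det(\mathbb I+\m G^{-1})\le W-\widehat W\le\log\det(\mathbb I+\m G).
\]
Since $\det\m G\ge1$, it follows that $|W-\widehat W|\le\log\det(\mathbb I+\m G)=W(0,0)$.

At $x=t=0$ we have $|\phi(0)|^2=2$, and \eqref{overlap} gives $|\phi^{(j+1)}(0)|^2=\ee^{\gamma_j}|\phi^{(j)}(0)|^2$. Therefore
\[
W(0,0)=N\log2+S,\qquad\widehat W(0,0)=N\log2,
\]
which proves both inequalities in \eqref{twoside}. Two integrations by parts bound the integral in \eqref{weak} by $N^{-2}(S+N\log2)\|\varphi''\|_{L^1}$.

For the converse, let $t=0$. The measure $|\psi_N(NX,0)|^2\dd X$ is even and has mass $4$. Its first absolute moment is $2\widehat W(0,0)/N^2\to0$, so it concentrates at $X=0$. The measure $|\m q_N(NX,0)|^2\dd X$ also has mass $4$, and by \eqref{weak} it concentrates at $X=0$ too. By dominated convergence,
\begin{equation}\label{window}
W(0,0)-W(NX_0,0)=o(N^2)\qquad\text{for each }X_0>0 .
\end{equation}

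To control the tail, choose $\delta\in(0,1]$ with $\m c_j^\dagger\m c_{j+1}\ge\delta$ for all $j$ and $N$, and let $|z|\le r=\delta^2/8$. Let $|\m w|\le\delta/2$. The vector $z\m B_{\m c_j}^{-1}(\m c_{j+1}+\m w)$ has a component of size at least $\delta/2$ along $\m c_j$, and an orthogonal component of size at most $2r$. It is therefore a nonzero multiple of $\m c_j+\widetilde{\m w}$ with $|\widetilde{\m w}|\le\delta/2$. By downward induction, $\m v(z)$ has this form with $j=1$. Hence $\m u/v_0$ is analytic and bounded by an absolute constant in $|z|\le r$.

In this disk $\Im\lambda\ge1/2$. Cauchy's estimates for the Taylor coefficients of $\ee^{2\ii\lambda x}\m u/v_0$ give
\[
W(NX_0,0)\le\tr\m E^\dagger\m G\m E\le CN^2r^{-2N}\ee^{-2NX_0},
\]
which tends to zero when $X_0$ is large. With \eqref{window}, this proves $S=o(N^2)$.
\end{proof}

\subsection{The polarization for arbitrary Darboux vectors}

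\begin{proof}[Proof of Theorem \ref{th:pol}]
We have $\m Z=\mathbb I+\ii\zeta\m H+O(\zeta^2)$, with the Hermitian matrix
\[
\m H=\sum_{j\le N}\m P_j-\Big((N-k)\oplus\sum_{j\le k}\m p_j\m p_j^\dagger\Big).
\]
By Lemma \ref{lem:alg}(c), the matrix to be estimated is $\m H^{22}$. Trivially $\|\m H\|\le N$.

Let $\rho\le\rho_0$. By \eqref{ident}, Lemma \ref{lem:scalar} and Proposition \ref{prop:R}, $\|\m Z^{\pm1}\|\le C\ee^{CN\rho^2+\ell}$ in the upper half of $|\zeta|<\rho$. Since $\m Z(\bar\zeta)^\dagger=\m Z(\zeta)^{-1}$, we can apply \eqref{submean}, and obtain
\[
\log\|\m Z\|\le L:=C(1+N\rho^2+D/\rho),\qquad|\zeta|\le\rho/2 .
\]
The subharmonic function $\log\|\m Z\|$ vanishes on the real axis. Comparison with the harmonic measure of the arc in each half disk gives $\log\|\m Z(\ii y)\|\le CL|y|/\rho$. Letting $y\to0$ from both sides, we get $\|\m H\|\le CL/\rho$. If $1+D\le N$, choose $\rho=\rho_0((1+D)/N)^{1/3}$, and otherwise use the trivial bound. In either case
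\begin{equation}\label{Hbound}
\|\m H\|\le CN^{2/3}(1+D)^{1/3}.
\end{equation}

To pass from $D$ to $S$, put $n=\lceil N^{1/2}(N+S)^{1/4}\rceil$. We may assume that $n\le N/2$, since otherwise the trivial bound suffices. Discard the last $n$ Darboux vectors. The remaining projections $\m P_j$ are unchanged, and so are the limits $\m p_j\m p_j^\dagger$ of their $22$ blocks. By Lemma \ref{lem:alg}(c), $k$ changes by at most $n$. Thus $\m H$ changes by $O(n)$.

For the shorter sequence, $D\le S/n$, and $(x,t)/(N-n)$ lies in the compact set $[1,2]\cdot\mathcal K$. Applying \eqref{Hbound} to it gives
\[
\|\m H\|\le Cn+CN^{2/3}\big((N+S)/n\big)^{1/3}\le CN^{1/2}(N+S)^{1/4}.\qedhere
\]
\end{proof}

\section{The dynamics of the infinite order solitons}\label{sec:inf}

This section proves Theorem \ref{th:inf}.

\subsection{Existence of the limit}

Let $b=1/N$. By \eqref{growth}, $\m T$ is bounded on $|\lambda|\ge2$, uniformly in $N$, $\chi$ and $\tau$. By \eqref{expand}, $\m q_N$ is a contour integral of $\m T^{12}$ over $|\lambda|=2$, so it is bounded too. The matrix $\m T\ee^{-\ii\theta\sigma_3}$ solves \eqref{lax}. The first equation bounds $\m T_\chi$ on $|\lambda|=2$, and hence $\partial_\chi\m q_N$. Repeating this step, and then using the second equation, we bound all derivatives of $\m q_N$. A subsequence therefore converges in $C^\infty_{\rm loc}$ to a solution $\m q_\infty$.

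On $|z|=1$ we have $|\m u^{(N)}|^2=|\m u|^2=2-|v_0|^2$. Taking means gives $|\m u^{(N)}(0)|^2\le2-|v_0(0)|^2$. By \eqref{overlap} and \eqref{adiab},
\[
\sum_{j<N}|\m p_{j+1}-\m p_j|^2=2\sum_{j<N}(1-\m p_j^\dagger\m p_{j+1})\le2\log\frac{|\m u^{(N)}(0)|}{|\m u(0)|}\le\frac CN .
\]
Hence $|\m p_i-\m p_j|\le C(|i-j|/N)^{1/2}$, and the Arzel\`a--Ascoli theorem gives the curve $\m p$ along a further subsequence. For the family of Lemma \ref{lem:ad}(b), this is the prescribed curve.

\subsection{Asymptotic behavior for large $\chi$ and $\tau$}

For fixed Darboux vectors, the soliton with eigenvalue $\ii b$ satisfies $\m q_N^{[b]}(x,t)=b\,\m q_N^{[1]}(bx,b^2t)$. Fix $(\chi,\tau)$, let $M=|\chi|^{1/2}+|\tau|^{1/3}\ge2$, and take $N\ge M$. Then
\[
\m q_N^{[1/N]}(\chi,\tau)=M^{-1}\m q_N^{[M/N]}(MX,MT),\qquad (X,T)=(\chi/M^2,\tau/M^3),
\]
and the same holds for $\psi_N$. The point $(X,T)$ lies on the compact curve $|X|^{1/2}+|T|^{1/3}=1$, which we take as $\mathcal K$.

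The mass index is invariant under this scaling. The $L^2$ convergence of $\psi_N^{[1/N]}$ gives $k/N\to s$, so $\m p_{k+1}\to\m p(s)$. Now apply Proposition \ref{prop:main} and \eqref{deltas} with $b=M/N$, divide by $M$, and let $N\to\infty$ along the subsequence. The constants do not depend on $b$, so we obtain \eqref{infest}.

Finally, let $\chi=w\tau^{2/3}$ and $\tau\to+\infty$. By \eqref{scalartau} and Fatou's lemma,
\[
\liminf s\ge\frac14\int_w^3\Big(1-\frac{y^2}9\Big)\dd y=s_w,\qquad
\liminf(1-s)\ge\frac14\int_{-3}^w\Big(1-\frac{y^2}9\Big)\dd y=1-s_w .
\]
Thus $s\to s_w$, and \eqref{profile} follows from \eqref{scalartau} and \eqref{infest}. \qed

\appendix

\section{The proofs of Lemmas \ref{lem:ad} and \ref{lem:alg}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:ad}]
The argument is the summation by parts familiar from the adiabatic theorem. Let $\m a$ be either of the two curves. After multiplying it by $\exp(-\int_0^s\m a^\dagger\m a')$ we may assume that $\m a^\dagger\m a'=0$. Consecutive samples $\m a((j-1)/N)$ then have inner product $1+O(N^{-2})$. Keep the first sample and adjust the phases of the others to make these products positive. The resulting vectors satisfy
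\[
\m a_j=\m a(j/N)+O(N^{-1}),\qquad \m a_{j+1}-\m a_j=\m d_j+O(N^{-2}),\qquad \m d_j=N^{-1}\m a'((j-1)/N)\perp\m a_j .
\]

Put $\m V=\m V[\m a_1,\dots,\m a_N]$ and $\m A_j=(z\m B_{\m a_1}^{-1})\cdots(z\m B_{\m a_j}^{-1})$, with $\m A_0=\mathbb I$. Then $\m A_j\m a_j=\m A_{j-1}\m a_j$ and $\m A_j\m d_j=z\m A_{j-1}\m d_j$. On $|z|=1$ the $\m A_j$ are unitary, so
\[
\m V-\m a_1=\sum_{j<N}\m A_j(\m a_{j+1}-\m a_j)=\frac z{z-1}\sum_{j<N}(\m A_j-\m A_{j-1})\m d_j+O(N^{-1}).
\]
Since $\m d_j=O(N^{-1})$ and $\m d_{j+1}-\m d_j=O(N^{-2})$, the last sum is $O(N^{-1})$ by summation by parts. Hence $|\m V-\m a_1|=O(1/(N|z-1|))$, and of course $|\m V-\m a_1|\le2$. Moreover,
\[
\m V(0)=\m a_1\prod_{j<N}\m a_j^\dagger\m a_{j+1}=\m a_1+O(N^{-1}).
\]
So \eqref{adiab} holds for $\m v=\sqrt2\,\m V$ in case (a), and for $\m v=(1,\m V)$ in case (b). In case (b) the Darboux vectors are defined to be the Schur vectors of $\m v$, and $\m p_j=\m a_j$.
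\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
(a) Since $\Phi_j(\lambda;0,0)=\mathbb I$, we have $\m P_j(0,0)=\m c_j\m c_j^\dagger$. Thus $\m T_{j-1}(\lambda;0,0)\m v=z^{j-1}\m v^{(j)}$. If the claim holds for indices less than $j$, then
\begin{equation}\label{phij}
\phi^{(j)}=z^{1-j}\m T_{j-1}\phi=v_0^{-1}\ee^{\ii\theta}\Phi_{j-1}\m v^{(j)} .
\end{equation}
At $z=0$ this is a nonzero multiple of $\Phi_{j-1}(\ii b)\m c_j$, which proves the claim for $j$.

(b) We have $\m F(0)\m P_1=0$, so $\m F_1=\m F\,(\mathbb I+(z^{-1}-1)\m P_1)$ is analytic at $z=0$. Also $\m F_1\phi^{(2)}=z^{-1}\m F\phi=O(z^{N-1})$. Now iterate.

(c) Insert \eqref{expand} into $\m T_x=-\ii\lambda[\sigma_3,\m T]+\ii\m Q\m T$. The $22$ block of the coefficient of $1/\lambda$ reads
\[
4b\,\partial_x\sum_{j\le N}\m P_j^{22}=-\m q_N^\dagger\m q_N .
\]
The first $N$ Schur projections depend smoothly on finitely many Taylor coefficients. They do not change when the function is multiplied by a scalar function that is nonzero at $z=0$. As $x\to+\infty$, each Taylor coefficient of $\phi-\m e_0$ tends to zero exponentially, so $\m P_j^{22}\to0$. As $x\to-\infty$, the coefficients of $\ee^{-2\ii\theta}v_0\phi$ tend to those of $(0,\m u)$, so $\m P_j^{22}\to\m p_j\m p_j^\dagger$.

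(d) By \eqref{phij} and \eqref{lax} at $\lambda=\ii b$,
\[
\partial_x\log|\phi^{(j)}(0)|^2=2b\tr\big((\sigma_3-\mathbb I)\m P_j\big)=-4b\tr\m P_j^{22}.
\]
Also $|\phi^{(j)}(0)|\to1$ as $x\to+\infty$. With (c), this gives the first formula.

Let $[\,\cdot\,]_-$ denote the principal part at $z=0$, with the $\ell^2$ norm of its coefficients. Let $g_N(\m f)$ be the Gram determinant of $[z^{-l}\m f]_-$, $1\le l\le N$. Then $g_N(\phi)=\det(\mathbb I+\m E^\dagger\m G\m E)$. For any principal part $\m h$,
\[
\m B_{\m a_1}\m h=[\m B_{\m a_1}\m h]_-+\m a_1\m a_1^\dagger\operatorname{Res}_0\m h,
\]
where $\m a_1$ is the first Schur vector of $\m f$. Multiplication by $\m B_{\m a_1}$ is an isometry. So the norm of $[\m B_{\m a_1}\m h]_-$ is the distance from $\m h$ to the line through $[z^{-1}\m f]_-$. The linear map $\m h\mapsto[\m B_{\m a_1}\m h]_-$ sends $[z^{-l}\m f]_-$ to $[z^{1-l}\m f^{(2)}]_-$. Hence $g_N(\m f)=|\m f(0)|^2g_{N-1}(\m f^{(2)})$, and the second formula follows by induction.
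\end{proof}

\section{The proof of Lemma \ref{lem:scalar}}\label{app:B}

Write $(X,T)=(x/M,t/M)$, $\hT=(T_{ij})_{i,j=0,1}$, $f=T_{10}/T_{00}$ and $f^\sharp(\lambda)=\overline{f(\bar\lambda)}$. Unitarity on the real axis and $\det\hT=z^N$ give
\begin{equation}\label{factor}
\hT=\begin{bmatrix}1&-f^\sharp\\ f&1\end{bmatrix}\diag\big(T_{00},\,z^NT_{00}^\sharp\big).
\end{equation}
We first show that
\begin{equation}\label{fsmall}
|f|\le1/2\qquad\text{for }|\lambda|\ge r_0,
\end{equation}
where $r_0\ge2$ depends only on $\mathcal K$. The change $(x,t)\to(-x,-t)$ interchanges the indices $0$ and $1$, so it replaces $f$ by $-f^\sharp$. We may therefore assume that $X\ge0$.

\emph{Small $T$.} Choose $X_0,\delta>0$ such that $X\ge X_0$ whenever $(X,T)\in\pm\mathcal K$, $X\ge0$ and $|T|\le\delta$. Define $r>1$ by $(r-1)^{-2}=X_0/2$, and decrease $\delta$ so that $2\delta r\le X_0/2$. Let $|T|\le\delta$. Since $|z|^{-2}=1+4b\Im\lambda/|\lambda-\ii b|^2$, on the upper semicircle $|\lambda|=r$ we have
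\[
\log|\ee^{2\ii\theta}z^{-N}|\le-2M\Im\lambda\,\big(X-2|T|r-(r-1)^{-2}\big)\le0 .
\]
On the real axis $|\ee^{2\ii\theta}z^{-N}|=1$. Use the scalar version of \eqref{cauchy}, with $\Gamma$ the boundary of this half disk. It gives $z^{-N}(T_{00},T_{10})=(1,0)+O(r/|\lambda|)$ for $|\lambda|\ge2r$, which implies \eqref{fsmall}.

\emph{The case $|T|\ge\delta$.} We use a differential equation in $\lambda$, of the kind derived for infinite order in \cite{BLM,LZ}. Put $\m Y=\hT\diag(\ee^{-2\ii\theta},1)$, $\Pi=\diag(1,0)$ and
\[
\m L=\frac zN\m Y_z\m Y^{-1}=\frac zN\hT_z\hT^{-1}-(\lambda^2+b^2)(X+2T\lambda)\,\hT\Pi\hT^{-1}.
\]
By Lemma \ref{lem:alg}(a), the matrix $\m Y\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]\diag(z^{-N},1)$ is analytic at $z=0$, and its determinant is $\ee^{-2\ii\theta}\neq0$. So the rational function $\m L$ has no pole at $\lambda=\ii b$.

For real $\lambda$, the product rule shows that $z\hT_z\hT^{-1}$ is a sum of $N$ orthogonal projections. Hence $\m L$ is Hermitian on the real axis, and
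\[
\|\m L\|\le1+(\lambda^2+1)|X+2T\lambda|,\qquad\lambda\in\mathbb R .
\]
By reflection, $\m L$ has no pole at $-\ii b$ either. It is thus a cubic polynomial in $\lambda$ with leading coefficient $-2T\Pi$. Interpolation at four real points bounds all its coefficients by $C$.

Since $\m Y_\lambda=2\ii M(\lambda^2+b^2)^{-1}\m L\m Y$, the function $f$ satisfies the Riccati equation
\[
f_\lambda=M\big(4\ii T\lambda f+O(1+|f|^2)\big),\qquad|\lambda|\ge2 .
\]
Consider a line $\Im\lambda=y$ or $\Re\lambda=y$ with $|y|\ge2$. For one of its two orientations, the derivative of $|f|$ along the line is at most $M(C-2\delta|y|)$ wherever $|f|=1/2$. This is negative when $|y|>C/(2\delta)$. The line starts at infinity, where $f=0$, so $|f|$ never reaches $1/2$ on it. Such lines cover the exterior of a fixed square, which proves \eqref{fsmall}.

\emph{Conclusion.} For $|\lambda|\ge r_0$, the first factor in \eqref{factor} and its inverse are bounded. The second factor commutes with $\widehat\sigma_3$, so $\hT\widehat\sigma_3\hT^{-1}$ is bounded.

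As $\hT$ is invertible there, \eqref{fsmall} also forces $T_{00}\ne0$. Hence $g=\log(z^{\mu-N}T_{00})$, with $g(\infty)=0$, is analytic in $|\lambda|\ge r_0$. By \eqref{growth}, $\Re g\le CM$. By \eqref{expand} and Lemma \ref{lem:alg}(c), $T_{00}=1-2\ii b(N-\mu)/\lambda+O(\lambda^{-2})$, so $g$ vanishes to second order at infinity. The Borel--Carath\'eodory inequality and the Schwarz lemma in the variable $1/\lambda$ give $|g|\le CM/|\lambda|^2$ for $|\lambda|\ge2r_0$. Finally,
\[
\widehat{\m Z}=\begin{bmatrix}1&-f^\sharp\\ f&1\end{bmatrix}\diag\big(z^{k-\mu}\ee^{g},\,z^{\mu-k}\ee^{g^\sharp}\big),\qquad|\mu-k|<1 .
\]
Since $|\lambda|\ge1/|\zeta|$, the lemma holds with $\rho_0=1/(2r_0)$. \qed

\end{document}
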